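\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\sE}{\mathsf E}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Global weak solutions of Maxwell fluid flows]{Global weak solutions of Maxwell fluid flows and their Newtonian limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Maxwell fluid flows, hyperbolic relaxation systems, global weak solutions, Newtonian limit, convex integration}

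\begin{abstract}
We study Yong's hyperbolic system for three-dimensional compressible Maxwell fluids beyond the lifespan of its classical solutions. For adiabatic exponents $1<\gamma\le5/3$ and any relaxation time, all smooth periodic data with positive density are shown to generate global weak solutions obeying the energy inequality. We then determine all limits of such solutions as the relaxation time vanishes. Every finite-energy weak solution of the isentropic Navier--Stokes equations is a strong limit, for all time. Solutions of the Euler equations are limits too, so the energy inequality alone does not imply Newton's law of viscosity. An error estimate traces this failure to the motion of nearly empty regions.
\end{abstract}

\maketitle

\section{Introduction}

In a Newtonian fluid the viscous stress follows the rate of strain without delay. It equals $-S(\nabla v)$, where $v$ is the velocity and
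\begin{equation}\label{11}
S(\nabla v)=\nu\Big[\nabla v+(\nabla v)^T-\frac23\dv v\,I\Big]+\kappa\dv v\,I ,
\end{equation}
with viscosities $\nu,\kappa>0$. This law and the conservation of mass and momentum form the isentropic Navier--Stokes equations. In a Maxwell fluid the stress needs some time to relax to its Newtonian value. Yong \cite{Y} let the shear and bulk parts relax separately and obtained
\begin{equation}\label{12}
\begin{aligned}
\partial_t\rho+\dv(\rho v)&=0,\\
\partial_t(\rho v)+\d v\big(\rho v\otimes v+p(\rho)I\big)+\frac1\eps\dv\tau_1+\frac1\eps\nabla\tau_2&=0,\\
\partial_t\tau_1+\frac1\eps\Big[\nabla v+(\nabla v)^T-\frac23\dv v\,I\Big]&=-\frac{\tau_1}{\nu\eps^2},\\
\partial_t\tau_2+\frac1\eps\dv v&=-\frac{\tau_2}{\kappa\eps^2}.
\end{aligned}
\end{equation}
Here $\rho$ is the density, $p$ the pressure, $\tau_1$ a symmetric traceless tensor and $\tau_2$ a scalar. As in his convergence theorem, we take the two relaxation parameters equal to one number $\eps>0$. Yong showed that \eqref{12} dissipates a strictly convex entropy, the total energy. He also showed that its smooth solutions converge, with error $O(\eps^2)$, to the Navier--Stokes solution as long as the latter is smooth.

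Smoothness can be lost on both sides. Large solutions of \eqref{12} may break down in finite time \cite{WH}, and compressible Navier--Stokes flows may implode \cite{MRRS}. For Newtonian fluids there are global weak solutions of finite energy when $p=\rho^\gamma$ and $\gamma>3/2$ \cite{Li,FNP}; a recent preprint treats $\gamma>4/3$ \cite{HPZ}. Two questions follow. Do Maxwell flows also exist for all time? If so, what are their limits as $\eps\to0$?

We answer both questions on the torus for $1<\gamma\le5/3$. First, for every $\eps$, all smooth data with positive density generate a global weak solution of \eqref{12} satisfying the energy inequality. Second, we describe the set of all limits exactly. It contains every finite-energy weak solution of the Navier--Stokes equations, which extends Yong's compatibility result past any singularity. But it is much larger. Even with the smooth initial data used in \cite{Y}, the limit may have any smaller viscosities $\theta\nu,\theta\kappa$ with $0\le\theta<1$. Finally, we recover the Newtonian limit and the rate $\eps^2$ for weak solutions whose density stays away from zero.

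The source of these results can be seen formally. Suppose that $\rho$ and $v$ oscillate rapidly, and let $\bar\rho$, $\bar m$ and $u$ be the means of $\rho$, $\rho v$ and $v$. The constitutive relations are linear, so the mean stress is driven by $u$. The mass, however, moves with the velocity $\bar m/\bar\rho$. If $f$ is the force exerted by the mean stress and Reynolds stresses are neglected, the mean fields obey
\[
\frac{d}{dt}(\text{energy})+\text{dissipation}=\int f\cdot\Big(\frac{\bar m}{\bar\rho}-u\Big)dx .
\]
Our main observation is that any \emph{drift} $u-\bar m/\bar\rho$ can be produced at arbitrarily small cost in energy. During short bursts, the fluid gathers into thin dense sheets that fly through near vacuum. The velocity between the sheets is felt by the constitutive relations, but hardly by the energy. Thus $u$ becomes a free control. It can release energy from the first instant on, and the choice $u=0$ switches the viscosity off.

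This behaviour distinguishes \eqref{12} from the Euler equations, where the energy controls all fluxes and weak--strong uniqueness holds in the energy class \cite{GSW}. It does not contradict the theorem of Dafermos and DiPerna \cite{Da,Di}, which concerns solutions with values in a compact part of the state space. We stress that our solutions are not unique, and that we prove the energy inequality only in the space-integrated form customary for viscous flows.

We close with related work. Smooth solutions of \eqref{12} and its variants, and their relaxation limits, are studied in \cite{HR,Pe,GH}. Chen, Wang, Zhang and Zhao \cite{CWZZ} construct global smooth solutions, for small $\eps$, near a possibly large Navier--Stokes flow that is smooth and decays. We know of no earlier global result for \eqref{12} with arbitrary large data, and none in which the limit is an arbitrary weak solution. Our method is convex integration, in the form given by De Lellis and Sz\'ekelyhidi \cite{DS}, with laminates as in \cite{MS}. Mollified dissipative solutions serve as subsolutions in \cite{SW,CVY}, and the bound $\gamma\le5/3$ enters in \cite{CVY} for the same reason as here. Concentration in space and in time is used in \cite{MoS,CL}. For the isentropic Euler equations, admissible solutions for dense sets of data are constructed in \cite{CVY,BM}. For the incompressible ones, a recent preprint treats all data \cite{Eu}. The construction of the drift appears to be new.

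Section 2 introduces the energy and the notions of solution, and Section 3 states the results. The drift is constructed in Section 4. Section 5 turns subsolutions into solutions, and Section 6 builds the subsolutions. The error estimate is proved in Section 7.

\section{Entropy structure and weak solutions}

Let $\Omega=\R^3/\mathbb Z^3$, $p(\rho)=\rho^\gamma$ and $P(\rho)=\rho^\gamma/(\gamma-1)$, with $\gamma>1$. Integrals without limits are over $\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|_*$ for the norm dual to $C^1(\Omega)$.

Set $z=(z_1,z_2)=(\tau_1,\tau_2)/\eps$, with scalar product $\langle z,z'\rangle=\frac12z_1:z_1'+z_2z_2'$. For a matrix $G$, define
\[
Bz=z_1+z_2I,\qquad B^*G=\Big(G+G^T-\frac23(\tr G)I,\ \tr G\Big),\qquad Nz=\Big(\frac{z_1}\nu,\frac{z_2}\kappa\Big).
\]
Then $Bz:G=\langle z,B^*G\rangle$, $S(G)=BN^{-1}B^*G$, and \eqref{12} reads
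\begin{equation}\label{21}
\begin{gathered}
\rho_t+\dv(\rho v)=0,\qquad (\rho v)_t+\dv\big(\rho v\otimes v+p(\rho)I+Bz\big)=0,\\
\eps^2z_t+Nz+B^*\nabla v=0 .
\end{gathered}
\end{equation}
Newton's law is $z=-N^{-1}B^*\nabla v$. The operator $L=-\dv BB^*\nabla=-\Delta-\frac43\nabla\dv$ is positive and invertible on fields of mean zero. The operator
\[
\cP z=z+B^*\nabla L^{-1}\dv Bz
\]
is bounded on every $H^s(\Omega)$ and satisfies $\dv B\cP=0$ and $\cP B^*\nabla=0$.

For a fluid state $X=(\rho,m)$ put $E(X)=\int\big(\frac{|m|^2}{2\rho}+P(\rho)\big)dx$, with the usual convention at $\rho=0$. Smooth solutions of \eqref{21} conserve
\[
\cE(t)=E(\rho,\rho v)(t)+\frac{\eps^2}2\|z(t)\|_2^2+\int_0^t\!\!\int\langle Nz,z\rangle\,dx\,ds .
\]
This is the integrated entropy identity of \cite{Y}.

\begin{defn}
A global \emph{weak solution} is a triple $(\rho,v,z)$ with $\rho\ge0$, $v\in L^1((0,T)\times\Omega)$ and $\cE\in L^\infty(0,T)$ for all $T$, which satisfies \eqref{21} and the initial conditions for $(\rho,\rho v,z)$ in the sense of distributions. It is \emph{admissible} if $\cE(t)\le\cE(0)$ for almost all $t$, where $\cE(0)$ is the energy of the data.
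\end{defn}

The limits will be described by the next notion. Put $c_\gamma=\frac1{\gamma-1}-\frac32$, so that $c_\gamma\ge0$ exactly when $\gamma\le5/3$.

\begin{defn}
A \emph{flow} $F=(\rho,m,U,K)$ on $[0,\infty)$ consists of a weakly continuous curve $X=(\rho,m)$ in $L^\gamma\times L^{2\gamma/(\gamma+1)}$ with $\rho\ge0$, a field $U\in L^2(0,\infty;H^1)$, and a bounded measurable family $K(t)$ of symmetric matrix-valued measures, such that
\begin{equation}\label{22}
\rho_t+\dv m=0,\quad m_t+\dv K=\dv S(\nabla U),\quad R:=K-\frac{m\otimes m}\rho-p(\rho)I\ge0 .
\end{equation}
Its energy is $E_F(t)=\frac12\int\tr K+c_\gamma\int p(\rho)=E(X)+\frac12\int\tr R$. We set
\[
\sE(F)=\operatorname*{ess\,sup}_{t>0}\Big(E_F(t)+\int_0^t\!\!\int S(\nabla U):\nabla U\Big),
\]
and call the flow \emph{dissipative} if $\sE(F)\le E(X(0))$.
\end{defn}

No relation between $U$ and $m/\rho$ is required. A global finite-energy weak solution $(\rho,v)$ of the Navier--Stokes equations is a dissipative flow with $R=0$ and $\nabla U=\nabla v$.

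The map $(\rho,m)\mapsto m\otimes m/\rho+p(\rho)I$ is convex in the sense of quadratic forms. So the flows form a convex set, and $\sE$ is convex if $\gamma\le5/3$.

We use the following existence theorem \cite{BFH}. For every $X_0$ of finite energy there is a flow starting from $X_0$ with $U=0$ and $R=R_1+r_2I$, where $R_1\ge0$, $r_2\ge0$, and
\[
E(X)+\frac12\int\tr R_1+\frac1{\gamma-1}\int r_2\le E(X_0)\qquad\text{for almost all }t.
\]
For $\gamma\le5/3$ this flow is dissipative.

We finally relax \eqref{21}. Consider states $Z=(\rho,m,\Pi,u,z)$, with $\Pi$ symmetric, and the linear system
\begin{equation}\label{23}
\rho_t+\dv m=0,\qquad m_t+\dv\Pi=0,\qquad \eps^2z_t+Nz+B^*\nabla u=0 .
\end{equation}
For $\rho>0$ define
\[
v=\frac m\rho,\qquad R=\Pi-\rho v\otimes v-p(\rho)I-Bz,\qquad b=u-v,
\]
\[
\eta=\frac12\tr(\Pi-Bz)+c_\gamma p(\rho)+\frac{\eps^2}2|z|^2=\frac12\rho|v|^2+P(\rho)+\frac{\eps^2}2|z|^2+\frac12\tr R .
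\]
System \eqref{21} is \eqref{23} with $R=0$ and $b=0$. The set $\cU=\{Z:\rho>0,\ R>0\}$ is open and convex, and $\tr R$ is concave on it.

\begin{defn}
A \emph{subsolution} is a locally bounded solution $Z$ of \eqref{23} on $[0,\infty)\times\Omega$ such that $(\rho,m,z)$ is continuous, $\rho>0$, and, outside finitely many times, $Z$ is continuous with values in $\cU$. We put $\cE_Z(t)=\int\eta\,dx+\int_0^t\int\langle Nz,z\rangle$.
\end{defn}

The drift $b$ of a subsolution is unrestricted and does not enter $\cE_Z$.

\section{Existence and compatibility theorems}

Our first result holds for every relaxation time.

\begin{thm}\label{exist}
Let $1<\gamma\le5/3$ and $\eps>0$. For all smooth data $(\rho_0,v_0,z_0)$ with $\rho_0>0$, system \eqref{21} has a global admissible weak solution with $\rho>0$ almost everywhere. If $\dv Bz_0\not\equiv0$, there are uncountably many such solutions, none of which agrees with the classical solution on an interval $(0,t)$.
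\end{thm}

We say that weak solutions $(\rho^\eps,v^\eps,z^\eps)$ \emph{converge to a flow} $F$ if $\rho^\eps v^\eps\to m$ in distributions and, for every $T$,
\begin{equation}\label{31}
\begin{gathered}
\rho^\eps\to\rho\ \text{ in }L^\gamma((0,T)\times\Omega),\qquad z^\eps\to-N^{-1}B^*\nabla U\ \text{ in }L^2((0,T)\times\Omega),\\
\int_0^TE(\rho^\eps,\rho^\eps v^\eps)\,dt\to\int_0^TE_F\,dt .
\end{gathered}
\end{equation}

\begin{thm}\label{limit}
Let $1<\gamma\le5/3$. Let $\rho_0>0$ and $v_0$ be smooth, with $v_0$ not constant. Take the data of \cite{Y}, namely $(\rho_0,v_0,z_0)$ with $z_0=-N^{-1}B^*\nabla v_0$.

{\rm(i)} For any admissible weak solutions with these data and $\eps\to0$, a subsequence of $(\rho^\eps,\rho^\eps v^\eps,z^\eps)$ converges in distributions to $(\rho,m,-N^{-1}B^*\nabla U)$, where $(\rho,m,U,K)$ is a dissipative flow starting from $(\rho_0,\rho_0v_0)$.

{\rm(ii)} Conversely, for every dissipative flow $F$ starting from $(\rho_0,\rho_0v_0)$ there are global admissible weak solutions with these data that converge to $F$ as $\eps\to0$.

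{\rm(iii)} If $F$ is a dissipative flow starting from any $X_0$ of finite energy and positive mass, then {\rm(ii)} holds with suitable smooth data such that $(\rho_0^\eps,\rho_0^\eps v_0^\eps)\to X_0$ in $L^\gamma\times L^1$ and $\cE(0)\to E(X_0)$.
\end{thm}

If $R=0$ on $(0,T)$, convergence to $F$ implies
\begin{equation}\label{32}
\sqrt{\rho^\eps}\,v^\eps\to m/\sqrt\rho\qquad\text{strongly in }L^2((0,T)\times\Omega).
\end{equation}
Indeed, any weak limit $y$ satisfies $\sqrt\rho\,y=m$, while the norms converge to that of $m/\sqrt\rho$ by \eqref{31}.

\begin{cor}
Let $1<\gamma\le5/3$.

{\rm(a)} Every global finite-energy weak solution of the isentropic Navier--Stokes equations with positive mass is a limit, in the sense of \eqref{31} and \eqref{32} for all $T$, of admissible weak solutions of \eqref{21}. If its data are as in Theorem \ref{limit}, they need not be changed.

{\rm(b)} Let $0\le\theta<1$, and let $(\rho,v)$ be a smooth solution on $[0,T]$ of the Navier--Stokes equations with viscosities $\theta\nu,\theta\kappa$ and data as in Theorem \ref{limit}. Then it is also such a limit on $(0,T)$, with unchanged data.
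\end{cor}

Part (a) is immediate. For (b), take $U=\theta v$ and $R=0$ up to time $T$, and continue with the flow of \cite{BFH}. The result is dissipative because $\theta^2\le\theta$.

The next theorem identifies what is needed for Newton's law. Write $P(\rho|r)=P(\rho)-P(r)-P'(r)(\rho-r)$.

\begin{thm}\label{error}
Let $\gamma>1$. Let $(\hat\rho,\hat v)$ be a smooth solution of the Navier--Stokes equations on $[0,T]$, let $\hat z=-N^{-1}B^*\nabla\hat v$, and let $0<\rho_*<\min\hat\rho$. Every admissible weak solution of \eqref{21} with data $(\hat\rho,\hat v,\hat z)|_{t=0}$ satisfies, for almost all $t\le T$,
\begin{multline}\label{33}
\int\Big(\rho|v-\hat v|^2+P(\rho|\hat\rho)+\eps^2|z-\hat z|^2\Big)dx+\int_0^t\|z-\hat z\|_2^2\,ds\\
\le C\eps^4+C\int_0^t\!\!\int_{\{\rho<\rho_*\}}|v|\,dx\,ds ,
\end{multline}
with $C$ independent of $\eps$. If $(\hat\rho,\hat v,\hat z)$ is instead a smooth solution of \eqref{21}, then \eqref{33} holds without the term $C\eps^4$, with $C$ depending on that solution.
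\end{thm}

In particular, the Newtonian limit and weak--strong uniqueness both hold among solutions whose density has a fixed positive lower bound.

The existence statements above reduce to the construction of subsolutions, by the following result. It holds for all $\gamma>1$ and $\eps>0$.

\begin{prop}\label{approx}
Let $Z^0$ be a subsolution, and let $\delta$ be positive, continuous and nondecreasing on $(0,\infty)$. Then \eqref{21} has a global weak solution with initial data $(\rho^0,v^0,z^0)|_{t=0}$ and $\rho>0$ almost everywhere such that, at all but finitely many times,
\[
\|\rho-\rho^0\|_\gamma+\|z-z^0\|_2+\|\rho v-m^0\|_*+\Big|\int(\eta-\eta^0)\,dx\Big|+|\cE-\cE_{Z^0}|\le\delta(t).
\]
Here $\eta=\frac12\rho|v|^2+P(\rho)+\frac{\eps^2}2|z|^2$.
\end{prop}

The solution is admissible as soon as $\cE_{Z^0}(t)+\delta(t)$ does not exceed the energy of the data.

\section{Laminates}

Let $\Lambda$ be the set of $(\rho',m',\Pi',u',z')$ for which there are a unit vector $n$ and a speed $w\in\R$ such that
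\[
m'\cdot n=w\rho',\qquad \Pi'n=wm',
\]
and either $(u',z')=0$, or $w\ne0$ and $\eps^2wz'=B^*(u'\otimes n)$. These are amplitudes of plane waves of the principal part of \eqref{23}.

To \emph{split} a state $Z$ is to write $Z=\lambda Z_1+(1-\lambda)Z_2$ with $0<\lambda<1$ and $Z_1-Z_2\in\Lambda$. A \emph{laminate} is a probability measure obtained from a Dirac mass by splitting atoms finitely many times. We denote its expectation by $\E$. Translates of laminates are laminates.

\begin{lem}\label{lam}
For every $Z^0\in\cU$ and $\delta>0$ there is a laminate with barycenter $Z^0$ and atoms in $\cU$ such that
\begin{gather}
\E\big(\tr R+|b|+|z-z^0|^2+|\rho-\rho^0|^\gamma\big)<\delta,\qquad \E|u-u^0|<2|b^0|+\delta,\label{41}\\
\E\big(\rho|v-v^0|^2\big)\le\tr R^0,\qquad |\E\eta-\eta^0|<\delta.\label{42}
\end{gather}
\end{lem}

\begin{proof}
Any probability measure on $\cU$ with barycenter $Z^0$ satisfies
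\begin{gather*}
\E\big(\rho|v-v^0|^2\big)=\tr R^0-\E\tr R-3\big(\E p(\rho)-p(\rho^0)\big),\\
\E\eta-\eta^0=c_\gamma\big(\E p(\rho)-p(\rho^0)\big)+\frac{\eps^2}2\E|z-z^0|^2 .
\end{gather*}
So \eqref{42} follows from Jensen's inequality and \eqref{41} with a smaller $\delta$. To prove \eqref{41}, we label states by the coordinates $[\rho,v,R,u,z]$.

\emph{Step 1: shear.} Let $e$ be a unit vector, and let $\xi$ be a two-valued random variable with $\E\xi=0$ and $\rho\E\xi^2=r$. Then $[\rho,v,R,u,z]$ splits into the states
\begin{equation}\label{43}
[\rho,\ v+\xi e,\ R-re\otimes e,\ u,\ z].
\end{equation}
Indeed, the barycenter is correct, and the difference lies in $\Lambda$ with $n\perp e$ and $w=v\cdot n$. For fixed $r$, the quantity $\E|\xi|$ can be made arbitrarily small by giving one value a small probability.

Fix a small $\alpha>0$ below the eigenvalues of $R^0$, and apply \eqref{43} along the three eigenvectors. We reach atoms with $R=\alpha I$, with $\rho,u,z$ unchanged, and with $\E|b|$ at most slightly larger than $|b^0|$. By concavity, all further splittings keep $\E\tr R\le3\alpha$.

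It remains to treat one atom $Z=[\rho,v,\alpha I,v+\beta e,z]$ with $\beta>0$ and $|e|=1$. We must make the means of $|b|$, of the squared change of $z$, and of the $\gamma$th power of the change of $\rho$ arbitrarily small. The mean change of $u$ may exceed $2\beta$ only slightly.

\emph{Step 2: bursts.} Put $q=\alpha/(2\beta)$, take $D>\beta$ large, and put $\phi=\beta/D$. For any unit vector $n$ and any $w>0$,
\[
Z'=(\rho',m',\Pi',u',z')=\Big(\frac{qD}{w^2},\ \frac{qD}wn,\ qDI,\ De,\ \frac{D}{\eps^2w}B^*(e\otimes n)\Big)\in\Lambda .
\]
Split $Z$ into $Z+(1-\phi)Z'$ and $Z-\phi Z'$, with weights $\phi$ and $1-\phi$. As $w\to\infty$ these states tend to
\[
Z_a=\Big[\rho,v,\Big(\frac\alpha2+qD\Big)I,v+De,z\Big],\qquad Z_p=\Big[\rho,v,\frac\alpha2I,v,z\Big].
\]
Since $\cU$ is open and laminates can be translated, we may continue from $Z_a$ and $Z_p$ and choose $w$ large at the very end. The state $Z_p$ has no drift. The mean change of $u$ so far is $2(1-\phi)\beta$.

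\emph{Step 3: sheets.} Split $Z_a$ by \eqref{43} in the direction $e$, with $\xi=\pm V$ and $\rho V^2=qD/2$. Each new atom $\bar Z=[\rho,\bar v,\bar R,\bar u,z]$ satisfies
\[
\bar v=v\pm Ve,\qquad \bar R\ge\frac{qD}2I,\qquad \bar u-\bar v=\bar De,\quad\bar D=D\mp V>0 .
\]
Fix $0<\lambda<1/2$ and $j=q/8$. For $0<\rho_1\le\rho$ define $\rho_2$, $a_1$ and $a_2$ by
\[
(1-\lambda)\rho_1+\lambda\rho_2=\rho,\qquad a_i=j\Big(\frac1{\rho_i}-\frac1\rho\Big).
\]
As $\rho_1$ decreases from $\rho$ to $0$, the number $(1-\lambda)a_1+\lambda a_2$ varies continuously from $0$ to $\infty$. Choose $\rho_1$ so that it equals $\bar D$. Put $c=\bar v-(j/\rho)e$ and $\bar w=c\cdot e$. For large $D$ we have $|\bar w|\ge V/2$. Define $Z_1$ and $Z_2$ by
\begin{gather*}
(\rho_i,m_i,\Pi_i)=(\rho,\bar m,\bar\Pi)+(\rho_i-\rho)(1,c,c\otimes c),\\
u_i=\bar v+a_ie,\qquad z_i=z+\frac{B^*((u_i-\bar u)\otimes e)}{\eps^2\bar w}.
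\end{gather*}
Then $\bar Z=(1-\lambda)Z_1+\lambda Z_2$, and $Z_1-Z_2\in\Lambda$ with normal $e$ and speed $\bar w$. Since $m_i=\rho_ic+je$, we find $v_i=u_i$, so that $b_i=0$. We also find
\begin{equation}\label{44}
R_i=\bar R-ja_i\,e\otimes e+\big(p(\rho)-p(\rho_i)\big)I+B(z-z_i).
\end{equation}

\emph{Step 4: estimates.} Let $D\to\infty$ with $\lambda$ fixed. We have $\rho\le\rho_2\le\rho/\lambda$ and $-j/\rho\le a_2\le0$. Hence, for large $D$,
\[
0\le a_1\le a_1-a_2=\frac{\bar D-a_2}{1-\lambda}\le3D .
\]
Moreover $u_1-\bar u=\lambda(a_1-a_2)e$ and $u_2-\bar u=-(1-\lambda)(a_1-a_2)e$. Therefore $|z_i-z|=O(D^{1/2})$, and \eqref{44} gives
\[
R_i\ge\Big(\frac{qD}2-\frac{3qD}8-O(D^{1/2})\Big)I>0 .
\]
So $Z_i\in\cU$. The atoms coming from $Z_a$ have total weight $\phi=\beta/D$. Their contributions are
\[
\phi\,\E|u_i-\bar u|\le6\lambda\beta,\qquad
\phi\,\E|z_i-z|^2\le\frac{C\phi\lambda D^2}{\eps^4V^2}=\frac{2C\lambda\beta\rho}{\eps^4q},\qquad
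\phi\,\E|\rho_i-\rho|^\gamma\le\phi\Big(\frac\rho\lambda\Big)^\gamma,
\]
with an absolute constant $C$. Choose $\lambda$ small, then $D$ large, and finally $w$ large. This proves \eqref{41}.
\end{proof}

\section{From subsolutions to solutions}

Call a bounded open set $O\subset\R\times\R^3$ \emph{good} if $\partial O$ meets every time slice in a null set. Write $O_t$ for its slice at time $t$. Balls are good, and so are finite unions and intersections of good sets.

We record two properties of a good set. First, $t\mapsto 1_{O_t}$ is continuous into $L^1(\R^3)$, by dominated convergence. Second, the measure of the slices of the closed $r$-neighbourhood of $\partial O$ tends to zero with $r$, uniformly in $t$. This is Dini's theorem, since that measure is upper semicontinuous in $t$. In particular there is a finite union of balls $O'\Subset O$ for which $\sup_t|O_t\setminus O_t'|$ is as small as we wish.

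\begin{lem}\label{wave}
Consider a laminate with barycenter $0$, atoms $W_i$ and weights $\lambda_i$. Let $O$ be good and $\sigma>0$. There are a solution $W\in C_c^\infty(O)$ of \eqref{23} and disjoint good sets $O^i\subset O$ with the following properties. The values of $W$ lie within $\sigma$ of the convex hull of the $W_i$, and $|W-W_i|\le\sigma$ on $O^i$. For all $t$ and $\varphi\in C^1(\R^3)$,
\[
\big||O^i_t|-\lambda_i|O_t|\big|\le\sigma,\qquad\Big|\int_{\R^3}W(t,x)\varphi(x)\,dx\Big|\le\sigma\|\varphi\|_{C^1}.
\]
\end{lem}

\begin{proof}
Take first one splitting, with atoms $(1-\lambda)W'$ and $-\lambda W'$, where $W'\in\Lambda$ has normal $n$ and speed $w$. Put $\xi=(-w,n)$, $\partial=(\partial_t,\nabla)$, and
\[
M=\begin{pmatrix}\rho'&m'^T\\ m'&\Pi'\end{pmatrix},\qquad\text{so that }M\xi=0 .
\]
For a scalar function $\psi$, the matrix
\[
|\xi|^{-4}\Big((\xi\cdot\partial)^2\psi\,M-\xi\otimes M\partial(\xi\cdot\partial\psi)-M\partial(\xi\cdot\partial\psi)\otimes\xi+(M:\partial^2\psi)\,\xi\otimes\xi\Big)
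\]
is symmetric and divergence-free in space-time. It defines $(\rho,m,\Pi)$ solving the first two equations in \eqref{23}. If $(u',z')=0$, put $(u,z)=0$. Otherwise let $N'z=(z_1/\kappa,z_2/\nu)$ and put
\[
u=\frac{(\eps^2\partial_t+\nu^{-1})(\eps^2\partial_t+\kappa^{-1})\psi}{(\eps^2w)^2}\,u',\qquad
z=-\frac{(\eps^2\partial_t+N')B^*(u'\otimes\nabla\psi)}{(\eps^2w)^2}.
\]
This solves the third equation.

Choose $O'$ as above and $\chi\in C_c^\infty(O;[0,1])$ with $\chi=1$ on $O'$. Choose a smooth $1$-periodic $h$ with $-\lambda\le h''\le1-\lambda$, such that $h''$ equals $1-\lambda$ and $-\lambda$ on intervals of lengths close to $\lambda$ and $1-\lambda$. With $\psi=k^{-2}\chi\,h(k(n\cdot x-wt))$ we obtain, uniformly,
\[
W=\chi\,h''\big(k(n\cdot x-wt)\big)W'+O(1/k).
\]
Let $O^1$ and $O^2$ be the parts of $O'$ where the phase lies, modulo $1$, in the interiors of these two intervals. They are good because $n\ne0$. The family $\{1_{O'_t}\}$ is compact in $L^1$, so the Riemann--Lebesgue lemma holds uniformly in $t$. This gives the estimate of $|O^i_t|$ for large $k$. The last estimate follows by integrating by parts in $x$.

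In general we use induction on the number of splittings. When an atom is split, we add the function just constructed in the good set belonging to that atom.
\end{proof}

\begin{lem}\label{step}
Let $J$ be an open interval and $\delta$ a positive continuous function on $J$. Let $Z^0:J\times\Omega\to\cU$ be a continuous solution of \eqref{23}. Then there is another such solution $Z$ with, at every $t\in J$,
\begin{gather*}
\int\big(\tr R+|b|+|z-z^0|^2+|\rho-\rho^0|^\gamma\big)\le\delta,\qquad \Big|\int(\eta-\eta^0)\Big|\le\delta,\qquad\|m-m^0\|_*\le\delta,\\
\|u-u^0\|_1\le2\|b^0\|_1+\delta,\qquad\int\rho|v-v^0|^2\le\|\tr R^0\|_1+\delta .
\end{gather*}
\end{lem}

\begin{proof}
Write $y=(t,x)$. Apart from the bound on $m$, the assertions have the form $\int g(y,Z)\,dx\le\delta(t)/2$ for five continuous functions $g$ on $J\times\Omega\times\cU$. For example, one of them is $g=|u-u^0(y)|-2|b^0(y)|-\delta(t)/2$. By Lemma \ref{lam}, each point $y$ has a laminate with weights $\lambda_i$ and atoms $Z^0(y)+W_i\in\cU$ such that $\sum_i\lambda_iW_i=0$ and $\sum_i\lambda_ig(y,Z^0(y)+W_i)<0$ for all five $g$.

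By continuity and the convexity of $\cU$, there are a small ball around $y$, a number $\sigma>0$, and, for each $g$, numbers $g_i$ with $\sum_i\lambda_ig_i<0$, such that the following holds for all $y'$ in the ball. The states $Z^0(y')+W$, with $W$ within $\sigma$ of the convex hull of the $W_i$, stay in a compact subset of $\cU$. Moreover, $g(y',Z^0(y')+W)\le g_i$ whenever $|W-W_i|\le\sigma$.

After shrinking the balls, select a locally finite cover of $J\times\Omega$ by balls $Q_1,Q_2,\dots$ that are relatively compact in it. The sets $O(k)=Q_k\setminus\bigcup_{l<k}\overline{Q_l}$ are good and disjoint, and they cover each time slice up to a null set. Apply Lemma \ref{wave} in $O(k)$, with the laminate attached to $Q_k$ and a small $\sigma_k$. The resulting function $W^k$ satisfies
\[
\int_{O(k)_t}g(y,Z^0+W^k)\,dx\le|O(k)_t|\sum_i\lambda_ig_i+C_k\sigma_k\le C_k\sigma_k,
\]
with $C_k$ independent of $\sigma_k$. Choose $\sigma_k$ so that $(C_k+1)\sigma_k\le2^{-k-1}\delta$ on $Q_k$. Then the locally finite sum $Z=Z^0+\sum_kW^k$ has all the stated properties.
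\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Remove the exceptional times from $(0,\infty)$, and let $J$ be one of the remaining intervals. Choose a continuous function $0<\tilde\delta\le1$ on $J$ that tends to zero at the finite endpoints and satisfies
\[
\tilde\delta(t)\big(1+\|z^0(t)\|_2\big)\le c\,e^{-t}\delta(t),
\]
with a small constant $c=c(\nu,\kappa)$. Put $\delta_k=4^{-k-2}\tilde\delta$. Repeated use of Lemma \ref{step} gives $Z^1,Z^2,\dots$ such that, at every $t\in J$,
\begin{gather*}
\big(1+\|v^k\|_\infty^2+\|1/\rho^k\|_\infty\big)\|\rho^{k+1}-\rho^k\|_\gamma+\|z^{k+1}-z^k\|_2+\|m^{k+1}-m^k\|_*\le\delta_k,\\
\|\tr R^{k+1}\|_1+\|b^{k+1}\|_1+\Big|\int(\eta^{k+1}-\eta^k)\Big|\le\delta_k,\\
\|u^{k+1}-u^k\|_1\le2\|b^k\|_1+\delta_k,\qquad\int\rho^{k+1}|v^{k+1}-v^k|^2\le\|\tr R^k\|_1+\delta_k .
\end{gather*}
Since $|\sqrt a-\sqrt{a'}|^2\le|a-a'|$, it follows that
\[
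\big\|\sqrt{\rho^{k+1}}v^{k+1}-\sqrt{\rho^k}v^k\big\|_2\le\big(\|\tr R^k\|_1+\delta_k\big)^{1/2}+\delta_k^{1/2}.
\]
Thus $\rho^k$, $z^k$, $u^k$ and $\sqrt{\rho^k}v^k$ converge in $L^\gamma$, $L^2$, $L^1$ and $L^2$, uniformly on $J$. Call the first three limits $\rho$, $z$ and $v$. Since $b^k\to0$ in $L^1$, the fourth limit is $\sqrt\rho\,v$. Since $R^k\to0$ in $L^1$, we get $m^k\to\rho v$ and $\Pi^k\to\rho v\otimes v+p(\rho)I+Bz$ in $L^1$. So $(\rho,v,z)$ solves \eqref{21} on $J\times\Omega$.

At each time, the set where $\rho^{k+1}<(1-2^{-k-1})\rho^k$ has measure at most $2^{k+1}\delta_k\le2^{-k}$. By the Borel--Cantelli lemma, $\rho>0$ almost everywhere.

Summing the estimates gives $\|v-u^0\|_1\le2\|b^0\|_1+\tilde\delta$. It also bounds the first four terms in the proposition by $\tilde\delta$. The dissipation rates of $z$ and $z^0$ differ by at most $C\tilde\delta(1+\|z^0\|_2)$, and $\int_0^te^{-s}\delta(s)\,ds\le\delta(t)$. This gives the bound on $\cE-\cE_{Z^0}$.

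Finally, all fluxes are integrable up to the finite endpoints of $J$, and there $(\rho,\rho v,z)-(\rho^0,m^0,z^0)$ tends to zero in distributions. The pieces therefore join to a weak solution with the required data.
\end{proof}

\section{Construction of subsolutions}

In this section $1<\gamma\le5/3$. Call a flow \emph{regular} if it is smooth, all its derivatives are bounded on $[0,\infty)\times\Omega$, and $\inf\rho>0$. We need three preliminary constructions.

\emph{Mollification.} Let $F$ be a flow with positive mass and $\sE(F)<\infty$. Fix a probability density $\zeta\in C_c^\infty(0,1)$ and put
\[
F_\ell(t)=\int_0^1\zeta(s)\,e^{\ell\Delta}F(t+\ell's)\,ds .
\]
By weak continuity we can take $0<\ell'\le\ell$ so small that the initial state $X_\ell$ of $F_\ell$ is within $\ell$ of $e^{\ell\Delta}X(0)$ in the maximum norm. By Jensen's inequality and the positivity of the heat kernel, $F_\ell$ is a regular flow with $\sE(F_\ell)\le\sE(F)$. As $\ell\to0$, locally in time, its components $\rho$, $m$, $\nabla U$ and its energy converge to those of $F$ in $L^\gamma$, $L^1$, $L^2$ and $L^1$.

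\emph{Correction of data.} Let $r_0$ and $n_0$ be smooth with mean zero, and let $h>0$. Take smooth functions $\alpha,\beta$ of $t$ that vanish for $t\ge h$ and satisfy $\alpha(0)=\beta'(0)=1$ and $\alpha'(0)=\beta(0)=0$. Then
\begin{equation}\label{61}
r=\alpha r_0-\beta\dv n_0,\qquad n=\beta'n_0-\alpha'\nabla\Delta^{-1}r_0,\qquad Q=BB^*\nabla L^{-1}n_t
\end{equation}
solve $r_t+\dv n=0$ and $n_t+\dv Q=0$ with data $(r_0,n_0)$. They vanish for $t\ge h$, and their maximum norms are at most $C_h\|(r_0,n_0)\|_{C^2}$.

\begin{lem}[Continuation]\label{cont}
For every smooth state $X$ with positive density and every $\sigma>0$ there is a regular flow $G$ starting from $X$ with $U=0$, $\sE(G)\le E(X)+\sigma$, and $R\ge cI$ for some $c>0$.
\end{lem}

\begin{proof}
Follow the classical solution of the Euler equations on a short interval $[0,2h]$ (see \cite{Ma}), and then the flow of \cite{BFH}. This is a dissipative flow $F$ with $U=0$. On $[0,h]$, $F_\ell\to F$ with all derivatives. Add $\frac\sigma3I$ to the flux of $F_\ell$, and add the corrector \eqref{61} with data $X-X_\ell$. These data have mean zero because mass and momentum are conserved. For small $\ell$ the result has the required properties.
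\end{proof}

We will use the following identity. Suppose that $(u,z)$ solves the last equation in \eqref{23}, that $f=-\dv Bz$, and that $(\rho,v)$ is a smooth solution of the Euler equations with force $f$. Let $\cE^\circ$ be given by the same formula as $\cE$. Then
\begin{equation}\label{62}
\frac d{dt}\cE^\circ=\int f\cdot(v-u)\,dx .
\end{equation}
For any continuous $s(t)>0$, the choice $\Pi=\rho v\otimes v+pI+Bz+\frac23s(t)I$ gives a solution $Z$ of \eqref{23} with values in $\cU$ and $\cE_Z=\cE^\circ+s$.

\begin{proof}[Proof of Theorem \ref{exist}]
Assume first that $f_0=-\dv Bz_0\not\equiv0$. For small $h>0$ put $f=(1-t/h)_+f_0$. Define $z$ and $u$ for all $t\ge0$ by
\[
\eps^2z_t=-\cP Nz+\eps^2B^*\nabla L^{-1}f_t,\quad z(0)=z_0,\qquad u=L^{-1}\big(\dv BNz-\eps^2f_t\big).
\]
The first equation is a linear ordinary differential equation in every $H^s$. The pair $(u,z)$ solves the last equation in \eqref{23}, and $-\dv Bz=f$.

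On $[0,h]$, both $z$ and $f$ are bounded in every $H^s$, uniformly in $h$. For small $h$, the Euler equations with force $f$ and data $(\rho_0,v_0)$ therefore have a smooth solution $X(t)$ on $[0,h]$, also with uniform bounds \cite{Ma}. Since $u=\eps^2h^{-1}L^{-1}f_0+O(1)$, identity \eqref{62} gives
\[
\frac d{dt}\cE^\circ=-\Big(1-\frac th\Big)\Big(\frac{\eps^2}h\int f_0\cdot L^{-1}f_0\,dx+O(1)\Big)<0\qquad(0\le t<h)
\]
for small $h$. Fix such an $h$ and put $s(t)=\cE^\circ(0)-\cE^\circ(\min\{t,h\})$.

Let $0<\mu<1$. On $(0,h)$ take $R=\frac23\mu s(t)I$. For $t>h$ take the flow $G$ of Lemma \ref{cont}, started at time $h$ from $X(h)$ with $\sigma=\mu s(h)$, and put $\Pi=K+Bz$. This solves \eqref{23} because $\dv Bz=0$ for $t\ge h$. For the same reason, $\frac{\eps^2}2\|z\|_2^2+\int_0^t\int\langle Nz,z\rangle$ is constant for $t\ge h$. We have thus built a subsolution with
\[
\cE_Z(t)\le\cE(0)-(1-\mu)s(t),
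\]
with equality on $(0,h)$. Proposition \ref{approx} with $\delta(t)=(1-\mu)\min\{t,1\}s(t)$ yields an admissible weak solution such that
\[
\lim_{t\downarrow0}\frac{\cE(0)-\cE(t)}{s(t)}=1-\mu .
\]
These solutions are distinct for different $\mu$. They differ from the classical solution, for which $\cE$ is constant.

For general data, consider the maximal classical solution of \eqref{21}. If $\dv Bz\not\equiv0$ at some time, follow it up to that time and apply the first case. Otherwise the last equation in \eqref{21} gives $\eps^2z_t=-\cP Nz$ and $v-\int v=L^{-1}\dv BNz$. Hence $z$ and $v-\int v$ are bounded in every $H^s$ on bounded time intervals. The mean of $v$ is then bounded too, by conservation of mass and momentum. The continuity equation keeps $\rho$ smooth and positive, so the classical solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}{\rm(i)}]
The energy inequality bounds $\rho^\eps$ in $L^\infty L^\gamma$, $\rho^\eps v^\eps$ in $L^\infty L^{2\gamma/(\gamma+1)}$, $K^\eps=\rho^\eps v^\eps\otimes v^\eps+p(\rho^\eps)I$ in $L^\infty L^1$, and $z^\eps$ in $L^2L^2$. Pass to weak limits $\rho,m,K,z$. By the equations, the first two converge uniformly on bounded time intervals in the weak topology, so the data are preserved.

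Applying $\cP$ to the last equation in \eqref{21} gives $\eps^2\partial_t\cP z^\eps+\cP Nz^\eps=0$. Hence $\cP Nz=0$. This means that $Nz=-B^*\nabla U$ with $U=L^{-1}\dv BNz\in L^2(0,\infty;H^1)$. Convexity gives $R\ge0$. Since $c_\gamma\ge0$ and $\cE(0)\to E(\rho_0,\rho_0v_0)$, weak lower semicontinuity shows that the flow is dissipative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}{\rm(ii)}]
Write $X_0=(\rho_0,\rho_0v_0)$.

\emph{Step 1: gaining energy.} Take $u=v_0/2$ and $z^\eps(t)=\frac12(1+e^{-Nt/\eps^2})z_0$, which solve the last equation in \eqref{23}. The forces $-\dv Bz^\eps$ are bounded in every $H^s$, and they converge in $L^1_{\rm loc}([0,\infty);H^s)$ as $\eps\to0$. So the forced Euler equations have smooth solutions $X^\eps(t)$ with data $X_0$ on a fixed interval $[0,t_0]$, and these converge in every $H^s$ to a solution $X^0(t)$. By \eqref{62} and $B^*\nabla v_0=-Nz_0$,
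\[
\frac d{dt}\cE^\circ=\int\Big\langle z^\eps,B^*\nabla\Big(v-\frac{v_0}2\Big)\Big\rangle dx\le-\frac14\int\langle Nz_0,z_0\rangle\,dx+Ct .
\]
Here $z_0\not\equiv0$, because $v_0$ is not constant. After decreasing $t_0$, we have $\cE^\circ(t)\le\cE(0)-ct$ on $[0,t_0]$, with $c>0$ independent of $\eps$. In the limit $\eps\to0$,
\begin{equation}\label{63}
E(X^0(t))+d(t)\le E(X_0)-ct,\qquad d(t)=\frac t4\int\langle Nz_0,z_0\rangle\,dx .
\end{equation}

\emph{Step 2: joining the given flow.} Fix a small $\theta>0$. For $0<t_1\le\theta^2$ put $X'=X_0+(X^0(t_1)-X_0)/\theta$. Since $X^0(t_1)-X_0=O(t_1)$ uniformly, $X'$ has positive density, and Taylor's formula gives
\[
(1-\theta)E(X_0)+\theta E(X')\le E(X^0(t_1))+Ct_1^2/\theta .
\]
Fix $t_1$ so small that the last term is at most $ct_1/4$. Define $X''$ by $(1-\theta)X_\ell+\theta X''=X^0(t_1)$, where $X_\ell$ is the initial state of $F_\ell$. Then $X''\to X'$ uniformly as $\ell\to0$. For small $\ell\le\theta$, Lemma \ref{cont} therefore gives a regular flow $G$ from $X''$ with $\sE(G)\le E(X')+ct_1/4$. Set
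\[
Y(t)=\big((1-\theta)F_\ell+\theta G\big)(t-t_1),\qquad t\ge t_1 .
\]
This is a regular flow $(\rho_Y,m_Y,U_Y,K_Y)$ starting from $X^0(t_1)$, and its $R$ is uniformly positive definite. By convexity and \eqref{63},
\begin{equation}\label{64}
d(t_1)+\sE(Y)\le E(X_0)-ct_1/2 .
\end{equation}

\emph{Step 3: the subsolution for small $\eps$.} On $(0,t_1)$ use Step 1 with $R=\frac13ctI$, so that $\cE_Z(t)\le\cE(0)-ct/2$. For $t>t_1$ take $u=U_Y$, and continue $z^\eps$ by the last equation in \eqref{23}. With $z_Y=-N^{-1}B^*\nabla U_Y$ we have, uniformly on $[t_1,\infty)\times\Omega$,
\[
z^\eps=z_Y+z_L+O(\eps^2),\qquad z_L(t)=e^{-N(t-t_1)/\eps^2}\big(z^\eps(t_1)-z_Y(t_1)\big).
\]
Testing $\eps^2z_t^\eps+Nz^\eps=Nz_Y$ with $z^\eps$ also gives
\begin{equation}\label{65}
\eps^2\|z^\eps(t)\|_2^2+\int_{t_1}^t\!\int\langle Nz^\eps,z^\eps\rangle\le\eps^2\|z^\eps(t_1)\|_2^2+\int_{t_1}^t\!\int S(\nabla U_Y):\nabla U_Y .
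\end{equation}

To absorb the layer $z_L$, put $n_L=\int_t^\infty\dv Bz_L\,ds$ and $r_L=\int_t^\infty\dv n_L\,ds$. Both are $O(\eps^2)$ with all space derivatives. Let $(r,n,Q)$ be the corrector \eqref{61}, started at time $t_1$ with $h=1$ and data $X^\eps(t_1)-X^0(t_1)-(r_L,n_L)(t_1)$. These data have mean zero and tend to zero in $C^2$. Define
\[
\rho=\rho_Y+r_L+r,\qquad m=m_Y+n_L+n,\qquad\Pi=K_Y+Bz_Y+Bz_L+Q .
\]
Then \eqref{23} holds, and $(\rho,m,z^\eps)$ is continuous at $t_1$. Moreover $(\rho,m,\Pi-Bz^\eps)\to(\rho_Y,m_Y,K_Y)$ uniformly as $\eps\to0$. So this is a subsolution for small $\eps$. The dissipation on $(0,t_1)$ tends to $d(t_1)$. By \eqref{64} and \eqref{65}, we get $\cE_Z(t)\le\cE(0)-ct_1/4$ for all $t>t_1$ and small $\eps$. Proposition \ref{approx} with $\delta(t)=\min\{\eps,ct/4,ct_1/4\}$ now gives admissible weak solutions with the prescribed data.

\emph{Step 4: convergence.} For fixed $\theta$, these solutions converge to $Y$ on $(t_1,T)$, in the sense of \eqref{31}, as $\eps\to0$. The interval $(0,t_1)$ contributes a vanishing amount as $\theta\to0$, since the subsolutions are uniformly bounded there. Finally let $\theta\to0$. Then $t_1$ and $\ell$ tend to zero, while $\sE(G)$ stays bounded. Hence $\rho_Y$, $m_Y$, $\nabla U_Y$ and $E_Y$ converge to the corresponding quantities of $F$ in $L^\gamma$, $L^1$, $L^2$ and $L^1$, locally in time. Letting $\theta=\theta(\eps)$ tend to zero slowly enough proves (ii).
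\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}{\rm(iii)}]
Let $X_\ell=(\rho_\ell,m_\ell)$ be the initial state of $F_\ell$. We have $X_\ell\to X_0$ in $L^\gamma\times L^1$ and $E(X_\ell)\le\sE(F_\ell)\le E(X_0)$. By lower semicontinuity, $E(X_\ell)\to E(X_0)$. Put $\mu=\frac12\int\rho_\ell^{-1}dx$, and define $a>0$ by $a^2\mu/4=E(X_0)-E(X_\ell)+\ell$. Then $a^2\mu\to0$. Also $a\to0$, since Jensen's inequality bounds $\mu$ from below.

For $h=1/k$, with $k$ a large integer, put $\omega=(0,\sin2\pi kx_1,0)$. On $[0,h]$ define $X(t)=(\rho,m)$ by
\[
\rho=\rho_\ell+(h-t)\dv m_\ell,\qquad m=m_\ell+a(1-t/h)\omega .
\]
The continuity equation holds. Take $R=0$, and determine $U$ from $\dv S(\nabla U)=m_t+\dv K$. The right-hand side is bounded in $H^{-1}$ uniformly in $h$, so $\|\nabla U\|_2\le C_\ell$. Since $\int\omega\cdot m_\ell/\rho=O(h)$ and $\int|\omega|^2/\rho=\mu+O(h)$,
\[
\frac d{dt}E(X(t))=-\frac{a^2\mu}h\Big(1-\frac th\Big)+O(1).
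\]
For small $h$ it follows that
\[
E(X(t))+\int_0^t\!\!\int S(\nabla U):\nabla U\le E(X(0))-\frac{a^2\mu t}{4h}\qquad(0\le t\le h).
\]
As $X(h)=X_\ell$, we can continue with $F_\ell(t-h)$. By the choice of $a$, the result is a dissipative flow. Its data are smooth and, for small $h$, have positive density and nonconstant velocity. Their energy is $E(X_\ell)+a^2\mu/2+O(h)$. Let $h\to0$ and then $\ell\to0$. These flows tend to $F$, and their data tend to $X_0$ together with their energies. Part (ii) and a diagonal choice, slow enough that $\eps\|z_0^\eps\|_2\to0$, prove (iii).
\end{proof}

\section{Error estimate}

We prove Theorem \ref{error} by the relative entropy method of \cite{Da,Di}; see \cite{LT} for its use in diffusive relaxation. In both cases of the theorem, $(\hat\rho,\hat v,\hat z)$ satisfies the first two equations in \eqref{21}, together with
\[
\eps^2\hat z_t+N\hat z+B^*\nabla\hat v=\omega .
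\]
Here $\omega=\eps^2\hat z_t$ in the first case and $\omega=0$ in the second. Set
\[
H(t)=\int\Big(\frac12\rho|v-\hat v|^2+P(\rho|\hat\rho)+\frac{\eps^2}2|z-\hat z|^2\Big)dx .
\]
Test the three equations in \eqref{21} with $\frac12|\hat v|^2-P'(\hat\rho)$, $-\hat v$ and $-\hat z$, and add the energy inequality. For almost all $t$ this gives $H(t)\le\int_0^t\int(J_1+J_2)$, where
\begin{align*}
J_1&=\rho(\hat v_t+v\cdot\nabla\hat v)\cdot(\hat v-v)-p(\rho)\dv\hat v+(\hat\rho-\rho)\partial_tP'(\hat\rho)-\rho v\cdot\nabla P'(\hat\rho),\\
J_2&=-\langle Nz,z-\hat z\rangle-\langle z,B^*\nabla\hat v\rangle-\eps^2\langle z-\hat z,\hat z_t\rangle-v\cdot\dv B\hat z .
\end{align*}
The reference solution satisfies
\[
\hat v_t+\hat v\cdot\nabla\hat v=-\nabla P'(\hat\rho)-\frac{\dv B\hat z}{\hat\rho},\qquad(\partial_t+\hat v\cdot\nabla)P'(\hat\rho)=-p'(\hat\rho)\dv\hat v .
\]
Inserting these relations and integrating by parts in the smooth terms, we obtain
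\begin{align*}
\int J_1&=\int\Big(-\rho(v-\hat v)\otimes(v-\hat v):\nabla\hat v-(\gamma-1)P(\rho|\hat\rho)\dv\hat v+\frac\rho{\hat\rho}(v-\hat v)\cdot\dv B\hat z\Big),\\
\int J_2&=\int\Big(-\langle N(z-\hat z),z-\hat z\rangle-\langle z-\hat z,\omega\rangle-(v-\hat v)\cdot\dv B\hat z\Big).
\end{align*}
Young's inequality now gives
\[
H(t)+c\int_0^t\|z-\hat z\|_2^2\,ds\le C\int_0^t\Big(H+\|\omega\|_2^2+\int|\rho-\hat\rho|\,|v-\hat v|\,dx\Big)ds .
\]
Where $\rho\ge\rho_*$, we have
\[
|\rho-\hat\rho|\,|v-\hat v|\le\rho|v-\hat v|^2+\frac{(\rho-\hat\rho)^2}\rho\le\rho|v-\hat v|^2+CP(\rho|\hat\rho).
\]
Where $\rho<\rho_*$, the quantity $P(\rho|\hat\rho)$ has a positive lower bound, so that $|\rho-\hat\rho|\,|v-\hat v|\le C|v|+CP(\rho|\hat\rho)$. Gronwall's inequality yields \eqref{33}, and Theorem \ref{error} is proved.

\end{document}
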